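\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{remark}
\newtheorem{example}{Example}[subsection]

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Informational Complements and the\\ Nonexistence of Market Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a prediction market with strategic traders and no deadline, every equilibrium eventually aggregates the traders' information, provided the security is separable (Ostrovsky, 2012).
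It has remained open whether the undiscounted game always has an equilibrium.
We show that it does not.
For every continuous strictly proper scoring rule, and every security that depends on the signals of both of two traders, some prior admits no Bayes-Nash equilibrium, not even an approximate one.
With discount factor $\delta<1$, every equilibrium of the same markets takes $\Theta(1/(1-\delta))$ rounds to aggregate information, so frequent trading does not make them instantly efficient.

The proofs compare the marginal value of information, as used in Chen and Waggoner's theory of substitutes and complements, with the rents that traders can secure by bluffing.
The comparison can be exact.
A quadratic-score market on the conjunction of two private bits, with a full-support prior and no discounting, has an equilibrium if and only if the bits are positively correlated.
\end{abstract}

\section{Introduction and Overview}

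\subsection{Motivation and challenge}
A company runs a market on whether a product will ship on time.
Shipping requires a working prototype and a regulator's approval.
Alice knows about the prototype and Bob knows about the regulator.
Bad news from either one settles the question, while good news is conclusive only in combination.
They may trade as often as they like.
Will the price come to reflect what they know, and how soon?

For markets with a deadline, \citet{chen2016informational} approached such questions through the \emph{marginal value of information}.
A trade that reveals a signal earns that signal's value given what is already public.
Traders therefore hurry when signals are substitutes, and wait for the last rounds when signals are complements.

The standard model of long-run aggregation, due to \citet{ostrovsky2012information}, has no last round.
Ostrovsky proved that for a large class of securities, called separable, the price converges to the truth in every equilibrium.
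His theorem leaves two questions.
\begin{itemize}
\item \emph{Existence.} Does the undiscounted game always have an equilibrium? Chen and Waggoner, whose own markets are finite, record this as unknown in their survey of earlier work.
\item \emph{Speed.} With discounting, how many rounds does aggregation take? In particular, does it become instantaneous as the time between trades shrinks?
\end{itemize}

One might guess that with complements and no deadline everybody waits forever, contradicting Ostrovsky's theorem.
This guess is not a proof, and it is sometimes false.
Traders can reveal information in infinitely many small steps.
They can threaten to stop trading.
They can pay each other, and bet with each other, by deliberately leaving the price wrong.
A negative answer has to exclude all such schemes without the help of backward induction.

\subsection{This paper: summary and contributions}
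There are three groups of results.

\medskip\noindent 1.~~
We settle the existence question.
The first trader can always collect the value of her own signal.
The money left to reward revelation is the marginal value of the other signals given hers.
We show that any equilibrium must pay certain rents to traders who could bluff, and that these rents can exceed this marginal value.

\begin{theorem*}[Informal]
For every scoring rule and any number $n\ge2$ of traders, some undiscounted market on a separable security has no approximate Bayes-Nash equilibrium.
With two traders, every security that depends on both signals has a prior with this property.
\end{theorem*}

For a conjunction of two bits, such priors include an open set.
With the quadratic rule and three or more traders, they include all nondegenerate i.i.d.\ bits.

\medskip\noindent 2.~~
We determine the speed of aggregation in the same markets when payoffs are discounted.

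\begin{theorem*}[Informal]
In every equilibrium with discount factor $\delta$ close to $1$, the price first becomes accurate after $\Theta(1/(1-\delta))$ rounds.
\end{theorem*}

If trades are $\tau$ time units apart and $\delta=e^{-\tau}$, then aggregation takes a constant amount of time however small $\tau$ is.
We also show that discounted markets on conjunctions do have equilibria.

\medskip\noindent 3.~~
We find the exact boundary of existence in the opening example.

\begin{theorem*}[Informal]
Under the quadratic rule, an undiscounted market on the conjunction of two bits has an equilibrium if and only if the bits are positively correlated.
\end{theorem*}

Mildly positively correlated bits are still complements.
They are revealed through an infinite war of attrition between bluffers.

\subsection{Outline}
Section~\ref{sec:defs} defines the market and reduces both questions to one property.
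Section~\ref{sec:neg} establishes that property by comparing rents with marginal values.
Section~\ref{sec:structure} constructs equilibria and proves the exact characterization.
Section~\ref{sec:conclusion} discusses what remains open, and Appendix~\ref{sec:related} covers related work.

\section{Definitions and Foundations}\label{sec:defs}

\subsection{Setting: information structure and market}

\paragraph{Information structure.}
There are $n\ge2$ traders, and trader $i$ privately observes a signal $A_i$ from a finite set.
We also call its realization her \emph{type}.
The signals have a common prior $P$.
The \emph{security} $X$ is a function of $(A_1,\dots,A_n)$ with values in a compact interval $I$.
Traders $1$ and $2$ are called Alice and Bob.

\paragraph{Scoring rule and value of information.}
Let $G$ be strictly convex and continuously differentiable on $I$.
The \emph{loss} of price $y$ at outcome $x$ is the Bregman divergence
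\[ \ell(y,x)=G(x)-G(y)-G'(y)(x-y). \]
These are the continuous strictly proper scoring rules for a mean, up to sign and a term depending only on $x$ \citep{savage1971elicitation}.
The \emph{quadratic rule} is $\ell(y,x)=(y-x)^2$.
Let $\Lambda$ be the maximum of $\ell$ on $I\times I$.
Note that $\ell(y,x)-\ell(y',x)$ is affine in $x$.

Following \citet{chen2016informational}, the \emph{value} of a signal $B$ is $\V(B)=\E G(m)$, where $m=\E[X\mid B]$.
Write $\top$ for all the signals together and $\bot$ for the null signal.
If the price $y$ is a function of $B$, then expanding the definitions gives
\begin{equation}\label{eq:bregman}
\E\ell(y,X)=\E\ell(y,m)+\E\ell(m,X),\qquad \E\ell(m,X)=\V(\top)-\V(B).
\end{equation}
Two signals are \emph{(strict, weak) complements} if $\V(\top)-\V(A_1)>\V(A_2)-\V(\bot)$.

\paragraph{The market.}
The price starts at some $y_0\in I$.
In rounds $t=1,2,\dots$ the traders move in the cyclic order $1,\dots,n$.
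The mover chooses a price $y_t\in I$ and earns
\[ \delta^{t-1}\bigl(\ell(y_{t-1},X)-\ell(y_t,X)\bigr), \]
where $\delta\in(0,1]$ is the discount factor.
Her choice is a measurable function of her signal, her private randomness, and the public history of prices.
A \emph{market} consists of $P,X,G,y_0$; we vary $\delta$ separately.

To \emph{pass} is to repeat the current price.
To \emph{cash out} is to move to one's posterior mean of $X$ and pass ever after.
A strategy is \emph{finite} if it always passes after some fixed round.

Summation by parts shows that, along any price path and for any $x$,
\begin{equation}\label{eq:abel}
\sum_{t=1}^T\delta^{t-1}\bigl(\ell(y_{t-1},x)-\ell(y_t,x)\bigr)=\ell(y_0,x)-\sum_{t=1}^T\lambda_t\,\ell(y_t,x),
\end{equation}
where the weights $\lambda_t\ge0$ sum to $1$ and $\lambda_T=\delta^{T-1}$.

\subsection{Equilibrium and aggregation}
Fix a strategy profile $\sigma$.
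Let $\Pi_i^t$ be trader $i$'s expected payoff through round $t$, and let $u_i=\liminf_t\Pi_i^t$.
The \emph{error} of the market at time $t$ is $L_t=\E\ell(y_t,X)$.

\begin{definition}
The profile $\sigma$ is an \emph{$\eps$-equilibrium} if no trader can raise her $u_i$ by more than $\eps$ by changing her strategy.
A \emph{(Bayes-Nash) equilibrium} is a $0$-equilibrium.
\end{definition}

The choice of $\liminf$ is not important for the negative results.
They use only that no \emph{finite} strategy earns more than $u_i+\eps$, and that $\sum_iu_i\le\liminf_t\sum_i\Pi_i^t$.
Both facts also hold if equilibrium payoffs are required to converge, either in expectation or almost surely to an integrable limit.
Nonexistence also carries over to refinements such as perfect Bayesian equilibrium.

\begin{definition}[\citealp{ostrovsky2012information}]
$X$ is \emph{separable} if the following holds for every distribution $Q$ on the support of $P$ and every $y$: if $\E_Q[X\mid A_i]=y$ almost surely for all $i$, then $X=y$ almost surely under $Q$.
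\end{definition}

Let $R_t=\sum_i(u_i-\Pi_i^t)$ be the money still to be earned after round $t$.
Applying \eqref{eq:abel} to the rounds after $t$ gives $R_t\le\delta^tL_t$.
The next lemma is a quantitative form of Ostrovsky's aggregation argument.

\begin{lemma}\label{lem:next}
Let $\sigma$ be an $\eps$-equilibrium and put $r_t=\delta^{-(t+n)}(R_t+n\eps)$.
\begin{enumerate}
\item $L_{t+k}\le L_t+r_t$ for $0\le k<n$.
\item If $X$ is separable, then for each $\eta>0$ we have $L_t\le\eta+C_\eta r_t$, where $C_\eta$ depends only on $\eta$ and the market.
\end{enumerate}
\end{lemma}
\begin{proof}
Every trader $j$ can stop after round $t$, so $\Pi_j^t\le u_j+\eps$.
In particular $r_t\ge0$.
Let $i$ be the mover in round $t+k+1$, where $0\le k<n$.
She can follow $\sigma$ until that round, choose a price $z$, and then stop.
Hence $\Pi_i^t+\delta^{t+k}(L_{t+k}-\E\ell(z,X))\le u_i+\eps$.
Adding the inequalities for the other traders gives
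\[ L_{t+k}-\E\ell(z,X)\le r_t. \]
The choice $z=y_t$ proves the first claim.

The choice $z=y_{t+k+1}$ gives $L_{t+k+1}\ge L_{t+k}-r_t$, so $L_{t+k}\ge L_t-kr_t$.
Now take $z=m_i:=\E[X\mid A_i,y_1,\dots,y_t]$.
By \eqref{eq:bregman}, $\E\ell(y_t,m_i)=L_t-\E\ell(m_i,X)\le nr_t$.

The function $D(Q,y)=\sum_i\E_Q\ell(y,\E_Q[X\mid A_i])$ is continuous on the compact set of pairs $(Q,y)$.
By separability it is positive wherever $\E_Q\ell(y,X)\ge\eta$, and so it is bounded away from zero there.
Thus $\E_Q\ell(y,X)\le\eta+C\cdot D(Q,y)$ for some constant $C$.
Take $Q$ to be the public posterior at time $t$ and $y=y_t$, and average.
This gives $L_t\le\eta+Cn^2r_t$.
\end{proof}

\subsection{Obstructed markets}
Both of our questions turn on whether the price can become accurate before discounting has any effect.

\begin{definition}
A \emph{fast sequence} for a market is a sequence of tuples $(\delta,\eps,\sigma,T)$, where $\sigma$ is an $\eps$-equilibrium at discount factor $\delta$, along which
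\[ \eps\to0,\qquad \delta^{T+n}\to1,\qquad L_T\to0. \]
The market is \emph{obstructed} if it has no fast sequence.
\end{definition}

We write $o(1)$ for terms that vanish along a fast sequence.
By Lemma~\ref{lem:next} and $R_T\le\delta^TL_T$, every fast sequence has $L_{T+k}=o(1)$ for $0\le k<n$.
So in each state of positive probability, the prices $y_T,\dots,y_{T+n-1}$ converge in probability to the true value of $X$.

\begin{theorem}\label{thm:obstructed}
Suppose that the market is obstructed and $X$ is separable.
\begin{enumerate}
\item For some $\eps>0$, the game with $\delta=1$ has no $\eps$-equilibrium.
\item There is $c>0$ such that for each $\eta\in(0,c)$ there is $C$ with the following property. For every $\delta\in[\frac12,1)$ and every equilibrium, the first $t$ with $L_t\le\eta$ satisfies
\[ \frac{c}{1-\delta}-n\;\le\; t\;\le\;\frac{C}{1-\delta}. \]
\end{enumerate}
\end{theorem}
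\begin{proof}
When $\delta=1$ we have $R_t\le L_t-\limsup_sL_s$, so $\limsup_tR_t\le0$.
By Lemma~\ref{lem:next}, every $\eps$-equilibrium satisfies
\begin{equation}\label{eq:agg}
\limsup_tL_t\le\eta+C_\eta n\eps\qquad\text{for all }\eta>0.
\end{equation}
If $\eps$-equilibria existed for all $\eps>0$, they would therefore form a fast sequence.

Suppose the lower bound in the second claim failed for every $c$.
Then there would be equilibria and times with $L_t<c$ and $\delta^{t+n}\ge1-(t+n)(1-\delta)\ge1-c$, for arbitrarily small $c$.
These again form a fast sequence.

For the upper bound, let $M_t=(1-\delta)\sum_{s>t}\delta^{s-t-1}L_s\in[0,\Lambda]$.
Then $\delta^{-t}R_t=L_t-M_t$ and $M_{t-1}-M_t=(1-\delta)(L_t-M_t)$.
Summing over $t=1,\dots,N$ shows that some such $t$ has $r_t\le2^n\Lambda/(N(1-\delta))$.
Apply Lemma~\ref{lem:next} with $\eta/2$, taking $N$ to be a large enough multiple of $1/(1-\delta)$.
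\end{proof}

\subsection{Marginal value as a budget}
Fix a profile $\sigma$.
Let $v_i(a)$ be the supremum, over trader $i$'s finite strategies, of her expected payoff given $A_i=a$ when the others follow $\sigma$.
Define the \emph{surplus} $s_1(a)$ to be $v_1(a)$ minus what Alice's type $a$ earns by cashing out in round $1$.
For $i>1$ let $s_i(a)=v_i(a)$.
Every surplus is nonnegative, because Alice can cash out and the others can pass.

\begin{lemma}[Budget]\label{lem:budget}
In an $\eps$-equilibrium, $\sum_i\E v_i(A_i)\le L_0+n\eps$, and
\[ \sum_i\E s_i(A_i)\le\V(\top)-\V(A_1)+n\eps. \]
\end{lemma}
\begin{proof}
Choosing one finite strategy for each type gives a finite strategy, so $\E v_i(A_i)\le u_i+\eps$.
Also $\sum_iu_i=R_0\le L_0$.
By \eqref{eq:bregman}, cashing out in round $1$ earns $L_0-(\V(\top)-\V(A_1))$ on average.
\end{proof}

\section{Negative Results: Rents Against Marginal Value}\label{sec:neg}

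\subsection{Conjunctions and the bluffing inequality}
In a \emph{conjunction market}, the signals are bits, $X=A_1A_2\cdots A_n$, and $I=[0,1]$.
We assume that $P(X=1)$ and each $q_i:=P(A_i=0)$ are positive.
This security is separable.
Indeed, suppose all posteriors under $Q$ equal $y$.
If some bit can be $0$, then $y=0$ and so $X=0$ almost surely.
Otherwise $X=y=1$.

A trader of type $0$ knows that $X=0$.
She can pretend otherwise, wait for the price to rise, and then correct it.
We cannot say what this pretense costs her on the way, because that depends on the equilibrium.
But if several traders' bluffs produce the same distribution of price paths, then the \emph{sum} of their costs telescopes.

\begin{definition}
A \emph{cover story} is a product distribution $\mu=\mu_1\times\dots\times\mu_n$ on $\{0,1\}^n$ such that, for each $i$, the law of the other signals given $A_i=0$ is $\prod_{j\ne i}\mu_j$.
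We write $\mu(\one)$ for its mass on the all-ones profile.
\end{definition}

Every two-trader prior has a cover story: let $\mu_1$ be the law of $A_1$ given $A_2=0$, and vice versa.
A product prior is its own cover story.

\begin{lemma}[Bluffing inequality]\label{lem:bluff}
If $\mu$ is a cover story, then along any fast sequence
\[ \sum_is_i(0)\ge(n-1)\,\mu(\one)\,\ell(1,0)-o(1). \]
\end{lemma}
\begin{proof}
Consider the following finite strategy for type $0$ of trader $i$.
She draws a pretended type from $\mu_i$ and plays as that type would under $\sigma$ through round $T$.
At her next turn she moves the price to $0$ and stops.

The others' true types have law $\prod_{j\ne i}\mu_j$.
So, until her last move, the prices are distributed as if everyone followed $\sigma$ with types drawn from $\mu$.
This distribution is the same for every $i$; write $\E_\mu$ for its expectation.
In each of the $n$ deviations the true outcome is $0$.

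Add up the payoffs of the $n$ deviations.
By \eqref{eq:abel}, the trades through round $T$ contribute $\ell(y_0,0)-\E_\mu\ell(y_T,0)+o(1)$.
The last moves take place in rounds $T+1,\dots,T+n$, and contribute $\sum_{k=0}^{n-1}\E_\mu\ell(y_{T+k},0)+o(1)$.
Hence
\[ \sum_iv_i(0)\ge\ell(y_0,0)+\sum_{k=1}^{n-1}\E_\mu\ell(y_{T+k},0)-o(1). \]
On the all-ones profile each $y_{T+k}$ tends to $1$ in probability, and on the other profiles the loss is nonnegative.
Finally, $s_1(0)=v_1(0)-\ell(y_0,0)$.
\end{proof}

\begin{theorem}\label{thm:criterion}
A conjunction market with cover story $\mu$ is obstructed if
\[ (\min_iq_i)\,(n-1)\,\mu(\one)\,\ell(1,0)\;>\;\V(\top)-\V(A_1). \]
\end{theorem}
\begin{proof}
Surpluses are nonnegative, so $\sum_i\E s_i(A_i)\ge(\min_iq_i)\sum_is_i(0)$.
Along a fast sequence, Lemmas~\ref{lem:budget} and~\ref{lem:bluff} would then contradict each other.
\end{proof}

\begin{corollary}\label{cor:examples}
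The following conjunction markets are obstructed, for every initial price.
Hence both conclusions of Theorem~\ref{thm:obstructed} hold for them.
\begin{enumerate}
\item Any scoring rule, any $n\ge2$, and a prior with mass $q>0$ on each profile having exactly one zero and the remaining mass $p>0$ on the all-ones profile. For $n=2$, the same holds for all sufficiently close priors, including those of full support.
\item The quadratic rule and $n\ge3$ independent bits, each equal to $1$ with probability $\alpha\in(0,1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, the point mass on the all-ones profile is a cover story, and
\[ \V(\top)-\V(A_1)=\min_z\bigl[p\,\ell(z,1)+(n-1)q\,\ell(z,0)\bigr]<(n-1)q\,\ell(1,0). \]
The inequality holds because the right side is the value at $z=1$, while the unique minimizer is less than $1$.
For $n=2$, both sides of the criterion are continuous in the prior.

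In the second case the criterion reads $(1-\alpha)(n-1)\alpha^n>\alpha^n(1-\alpha^{n-1})$.
This is true because $(1-\alpha^{n-1})/(1-\alpha)=1+\alpha+\dots+\alpha^{n-2}<n-1$.
\end{proof}

\begin{example}
Take two traders, the quadratic rule, and equal probabilities on the profiles $11$, $10$, $01$.
The marginal value of Bob's signal given Alice's is $\frac16$.
For the price to reach the truth, the two types who know $X=0$ must receive surpluses adding up to $1$.
Each of these types has probability $\frac13$, so the market would need $\frac13$ and has only $\frac16$.
\end{example}

\subsection{Two negatively correlated bits}\label{sec:twobits}
Now take $n=2$, the quadratic rule, and a full-support prior $p_{ab}=P(A_1=a,A_2=b)$.
Let
\[ \alpha_b=P(A_1=1\mid A_2=b),\qquad \beta_a=P(A_2=1\mid A_1=a),\qquad \rho=\frac{p_{11}p_{00}}{p_{10}p_{01}}. \]
The bits are negatively correlated when $\rho<1$.
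This is equivalent to $\alpha_0>\alpha_1$, and also to $\beta_0>\beta_1$.
Define
\[ J(a,b)=\min_y\bigl[a(1-y)^2+by^2\bigr]=\frac{ab}{a+b}. \]
Then $\V(\top)-\V(A_1)=J(p_{11},p_{10})=p_{10}\beta_1$.

\begin{theorem}\label{thm:negative}
If $\rho<1$, the market is obstructed.
\end{theorem}
\begin{proof}
For later use we assume only $\rho\le1$, and show that a fast sequence forces $\rho=1$.
The cover story has $\mu(\one)=\alpha_0\beta_0$, so Lemma~\ref{lem:bluff} gives $s_1(0)+s_2(0)\ge\alpha_0\beta_0-o(1)$.
Note that $q_2\alpha_0=p_{10}$ and $q_1\beta_0=p_{01}$.

\emph{Case 1: $q_1\ge q_2$.}
Lemma~\ref{lem:budget} gives
\begin{equation}\label{eq:case1}
p_{10}\beta_0+(1-q_1)s_1(1)+(1-q_2)s_2(1)\le p_{10}\beta_1+o(1).
\end{equation}
So $\beta_0\le\beta_1$, and $\rho=1$.

\emph{Case 2: $q_1<q_2$.}
Let $d=q_2-q_1=p_{10}-p_{01}$ and $K=(1-q_2)v_2(1)+d\,v_2(0)$.
Lemma~\ref{lem:budget} gives
\begin{equation}\label{eq:case2}
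p_{01}\alpha_0+(1-q_1)s_1(1)+K\le J(p_{11},p_{10})+o(1).
\end{equation}
We bound $K$ from below by letting Bob cash out in round $2$.
Let $f_a(y)$ be the density of Alice's first price given $A_1=a$, with respect to some dominating measure.
Put
\[ a=p_{11}f_1,\qquad b=p_{01}f_0,\qquad e=d\bigl(\alpha_0f_1+(1-\alpha_0)f_0\bigr). \]
Then
\begin{equation}\label{eq:K}
K\ge\delta\int\bigl[a(1-y)^2+(b+e)y^2-J(a,b)\bigr]\ge\delta\int\bigl[J(a,b+e)-J(a,b)\bigr].
\end{equation}
The last integrand vanishes where $f_1=0$.
Elsewhere it equals $f_1\psi(f_0/f_1)$, where
\[ \psi(\theta)=\frac{p_{11}^2}{p_{11}+p_{01}\theta}\cdot\frac{e(\theta)}{p_{11}+p_{01}\theta+e(\theta)},\qquad e(\theta)=d\bigl(\alpha_0+(1-\alpha_0)\theta\bigr). \]
Since $\rho\le1$, the ratio $e(\theta)/(p_{11}+p_{01}\theta)$ is nonincreasing.
So each factor of $\psi$ is a positive, nonincreasing ratio of affine functions on $[0,\infty)$, with an increasing denominator.
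Each factor is therefore convex, and so is their product.

Under the density $f_1$, the mean of $f_0/f_1$ is at most $1$.
Jensen's inequality and monotonicity give
\[ K\ge\delta\,\psi(1)=J(p_{11},p_{10})-J(p_{11},p_{01})-o(1). \]
Now \eqref{eq:case2} implies $p_{01}\alpha_0\le J(p_{11},p_{01})=p_{01}\alpha_1$.
Again $\rho=1$.
\end{proof}

\subsection{Every security has an obstructed prior}
Ostrovsky showed that a nonseparable security has a prior with an equilibrium that fails to aggregate.
With two traders, choosing a separable security does not remove the difficulty.

\begin{theorem}\label{thm:every}
Let $n=2$, and let $X(a,b)$ be any function on a product of finite sets that depends on both arguments.
There is a prior, supported on three profiles, for which $X$ is separable and the market is obstructed under every scoring rule and initial price.
\end{theorem}
\begin{proof}
\emph{Choosing the prior.}
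We claim that there are profiles $\omega_0=(a,b)$, $\omega_1=(a,b')$, $\omega_2=(a',b)$ whose values $x_0,x_1,x_2$ satisfy $(x_1-x_0)(x_2-x_0)>0$.
Suppose not, and view $X$ as a matrix.
A maximal entry must then lie in a constant row or a constant column, and so must a minimal entry.
These two lines are disjoint, so both are rows or both are columns; say rows.
Some row is not constant.
Its largest entry exceeds another entry in that row, and also exceeds the minimal entry in its column.
This is a contradiction.

Let $\kappa=(x_1-x_0)/(x_2-x_0)>0$.
Give the three profiles positive probabilities with $p_0=p_2$ and $p_1\le p_0/(2\kappa)$.

Bob recognizes $\omega_1$ and Alice recognizes $\omega_2$.
Suppose all posteriors under some $Q$ equal $y$.
If $Q(\omega_j)>0$ for $j=1$ or $j=2$, then $y=x_j$.
In that case $Q(\omega_0)=0$, since otherwise the other trader's posterior in $\omega_j$ would differ from $x_j$.
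So $X$ is separable.

\emph{Payoffs.}
Suppose there is a fast sequence.
Let $H_j$ be Bob's expected payoff through round $T$ in state $\omega_j$.
By \eqref{eq:abel}, Alice's is $\ell(y_0,x_j)-H_j+o(1)$.
These payoffs total $L_0-o(1)$ in expectation, and no type's payoff through round $T$ exceeds its value $v_i$.
By Lemma~\ref{lem:budget}, every type's payoff through round $T$ is within $o(1)$ of its value.

The inequalities $s_1(a')\ge0$, $s_2(b)\ge0$ and $s_1(a)\ge0$ thus become
\begin{equation}\label{eq:IR}
H_2\le o(1),\qquad H_0+H_2\ge-o(1),\qquad p_0H_0+p_1H_1\le J^*+o(1),
\end{equation}
where $J^*=\min_z[p_0\ell(z,x_0)+p_1\ell(z,x_1)]<p_1\ell(x_0,x_1)$.

\emph{Bluffs.}
Let $h(x)$ be Bob's expected payoff through round $T$ if the prices are distributed as in $\omega_0$ but the outcome is $x$.
This function is affine, and $h(x_0)=H_0$.
Alice's corresponding payoff is $\ell(y_0,x)-\ell(x_0,x)-h(x)+o(1)$.

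In $\omega_2$, Alice can imitate type $a$ through round $T$ and then move the price to $x_2$.
In $\omega_1$, Bob can imitate type $b$ and then move the price to $x_1$.
Both bluffs produce the prices of $\omega_0$, which tend to $x_0$.
Hence
\[ H_2\le h(x_2)+o(1),\qquad H_1\ge h(x_1)+\ell(x_0,x_1)-o(1). \]
By \eqref{eq:IR}, $H_0\ge-o(1)$ and $h(x_2)\ge-H_0-o(1)$.
So $h(x_1)=(1-\kappa)H_0+\kappa h(x_2)\ge(1-2\kappa)H_0-o(1)$.
Therefore
\[ J^*\ge\bigl(p_0+p_1(1-2\kappa)\bigr)H_0+p_1\ell(x_0,x_1)-o(1)\ge p_1\ell(x_0,x_1)-o(1), \]
which is a contradiction.
\end{proof}

\section{Structure: When Equilibria Exist}\label{sec:structure}

\subsection{Wars of attrition}
We construct equilibria of conjunction markets in which bluffers gradually give up.
Each trader $i$ privately draws a \emph{quitting time} $\tau_i$, which is one of her own rounds or $\infty$.
Say that she has \emph{quit before $t$} if $A_i=0$ and $\tau_i<t$.
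If $i$ moves in round $t$, let
\[ z_t=\frac{P(X=1)}{\Pr[A_i=1\text{ and no other trader has quit before }t]}\in(0,1]. \]

The \emph{attrition profile} is as follows.
Suppose the prices so far are $z_1,\dots,z_{t-1}$.
Then the mover sets the price to $0$ if her type is $0$ and $\tau_i=t$.
Otherwise she \emph{holds}, that is, sets the price to $z_t$.
After any other history, everyone passes.
Let $F_i(\tau)$ be the expected payoff to type $0$ of trader $i$ from quitting at $\tau$.

\begin{lemma}\label{lem:attrition}
Suppose each $\tau_i$ is supported on maximizers of $F_i$.
Suppose also that either $\delta<1$, or each $\tau_i$ is almost surely finite and each $F_i$ is eventually constant on the finite rounds.
Then the attrition profile is an equilibrium.
\end{lemma}
\begin{proof}
Consider any deviation by trader $i$, truncated at any round.
If another trader quits first, the price equals $X=0$ and she can gain nothing more.
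If she is the first not to hold, then nobody else trades again and she learns nothing more.
By \eqref{eq:abel}, she then does no better than by cashing out at once.
If she holds until the truncation, adding a final cash-out only helps.
So her payoff is at most the supremum over the plans ``hold until round $\tau$, then cash out.''

For type $1$, the price $z_t$ is her posterior mean.
Cashing out in round $\tau$ thus earns the same as holding through round $\tau$, and each later hold has nonnegative expected gain.
So always holding is optimal.

For type $0$, the plan earns $F_i(\tau)$.
Her prescribed payoff through round $T$ converges to $\E F_i(\tau_i)=\max F_i$.
For $\delta<1$ this follows from discounting.
In the other case, her payoff from holding through round $T$ is within $\Lambda$ of a value of $F_i$, hence bounded, and $\Pr[\tau_i>T]\to0$.
\end{proof}

\begin{proposition}
Every conjunction market with $\delta<1$ has an equilibrium.
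\end{proposition}
\begin{proof}
Compactify each trader's set of rounds by adding $\infty$.
The tuples of laws of $(\tau_i)$ form a compact convex set in the weak topology.
Each $z_t$ is continuous in these laws, because its denominator is at least $P(X=1)$.
Since $\delta<1$, the payoff $F_i(\tau)$ is jointly continuous in $\tau$ and the laws.
So the correspondence assigning to each trader the laws supported on maximizers of $F_i$ has a closed graph and nonempty convex values.
Such a correspondence, on a nonempty compact convex subset of a locally convex Hausdorff space, has a fixed point \citep{glicksberg1952further}.
Apply Lemma~\ref{lem:attrition}.
\end{proof}

\subsection{An exact threshold}
We return to the market of Section~\ref{sec:twobits}: two bits, full support, and the quadratic rule.

\begin{theorem}\label{thm:threshold}
With $\delta=1$ and any initial price, an equilibrium exists if and only if $\rho>1$.
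\end{theorem}

The case $\rho<1$ follows from Theorems~\ref{thm:obstructed} and~\ref{thm:negative}.
The next two propositions cover the other cases.

\begin{proposition}\label{prop:exists}
If $\rho>1$, the undiscounted market has an equilibrium.
\end{proposition}
\begin{proof}
Put $w_0=p_{01}/p_{11}$ and $w_1=p_{10}/p_{11}$.
We will choose $w_2,w_3,\dots\ge0$ tending to $0$, with $w_{t+2}\le w_t$ for all $t\ge0$.
These numbers define almost surely finite quitting times by
\[ \Pr[\tau_1>t]=w_{t+1}/w_0\quad(t\text{ odd}),\qquad \Pr[\tau_2>t]=w_{t+1}/w_1\quad(t\text{ even}). \]
Then $z_t=1/(1+w_t)$.
For the mover in round $t$ with type $0$, the probability that her opponent has not yet quit is proportional to $1+\rho w_t$.
Hence $F_i(t+2)-F_i(t)$ is a positive multiple of
\[ \Delta_t=\frac{1+\rho w_{t+2}}{(1+w_{t+1})^2}-\gamma(w_t),\qquad\text{where }\gamma(w)=\frac{1+\rho w}{(1+w)^2}. \]
Let $w^*=\max\{\rho-2,0\}$.
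Then $\gamma\ge1$ on $[0,w^*]$, and $\gamma$ decreases strictly from $1$ to $0$ on $[w^*,\infty)$.

Call a nonincreasing sequence $w_2,w_3,\ldots\to0$ \emph{admissible} if, for each $t\ge2$, we have $\Delta_t=0$ when $w_{t+1}>0$ and $\Delta_t\le0$ otherwise.

\emph{Step 1: there is a continuous path of pairs $(w_2,w_3)$ that begin admissible sequences, starting at $(0,0)$, along which $w_2$ is unbounded.}
Define $\phi$ by $1+\rho\phi(w)=1/\gamma(w)$, that is,
\[ \phi(w)=\frac{w(2-\rho+w)}{\rho(1+\rho w)}. \]
Because $\rho>1$, we have $\phi(w)<w$ for all $w>0$.

If $\rho\le2$, then $\phi\ge0$.
Every orbit $w_{t+1}=\phi(w_t)$ decreases to $0$ and has $\Delta_t=1/(1+\rho w_{t+1})-\gamma(w_t)=0$.
So the graph of $\phi$ is the required path.

If $\rho>2$, begin with the segment of pairs $(a,0)$ with $0\le a\le w^*$.
The sequences $a,0,0,\dots$ are admissible.
Let $\Phi(a,b)=(a',a)$, where $a'\ge w^*$ solves $\gamma(a')=(1+\rho b)/(1+a)^2$.
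This is defined and continuous, with $a'\ge a$, on the segment and on all pairs with $a\ge\max\{w^*,b\}$.
Prepending $a'$ preserves admissibility.
Since $\Phi(0,0)=(w^*,0)$, the images of the segment under the iterates of $\Phi$ join into a path.
The joints $(a_j,a_{j-1})$ satisfy $a_{j-1}=\phi(a_j)$, by induction from $\phi(w^*)=0$.
The $a_j$ are positive and nondecreasing, and $\phi$ has no positive fixed point, so they are unbounded.

\emph{Step 2: the first round.}
If $\gamma(w_1)\ge1$, take $w_t=0$ for all $t\ge2$.
Then $\Delta_1\le0$, and Alice's type $0$ quits at once.

Otherwise $\Delta_1>0$ at the start of the path.
Follow the path to the first point at which $\Delta_1=0$ or $w_2=w_0$, and use the admissible sequence beginning there.
Then $w_2\le w_0$ and $\Delta_1\ge0$.
If $\Delta_1>0$, then $w_2=w_0$, so Alice never quits in round $1$.
Moreover $\gamma(w_2)\ge(1+\rho w_3)/(1+w_2)^2\ge\gamma(w_1)$ and $w_1>w^*$.
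This forces $w_3\le w_2\le w_1$, as required.

In either case, each $\tau_i$ is supported on maximizers of $F_i$, and $\Delta_t=0$ for all large $t$.
Never quitting is no better, since it forgoes the final gain.
Lemma~\ref{lem:attrition} applies.
\end{proof}

\begin{proposition}
If $\rho=1$, the undiscounted market has no equilibrium.
\end{proposition}
\begin{proof}
Suppose $\sigma$ is an equilibrium.
By \eqref{eq:agg}, $L_t\to0$.
The inequalities in Theorem~\ref{thm:negative} now have no slack, and we use this at every history.

\emph{Step 1: restarting.}
From a history $h_t=(y_1,\dots,y_t)$, consider the following countably many plans for a trader:
\begin{itemize}
\item pass forever;
\item cash out at her next turn;
\item play as type $0$ or as type $1$ through some round $T$, and then either stop, or move the price to $0$ at her next turn and stop.
\end{itemize}
Let $v_i(A_i,h_t)$ be the supremum of their conditional expected payoffs after round $t$.
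Trader $i$ can follow $\sigma$ through round $t$ and then use the best of the first $N$ plans.
Letting $N\to\infty$ gives $\sum_i\E v_i(A_i,h_t)\le R_t\le L_t$.

Let $\pi_i^T$ be her conditional expected payoff under $\sigma$ in rounds $t+1,\dots,T$.
Then $\pi_i^T\le v_i(A_i,h_t)$, while $\sum_i\E\pi_i^T=L_t-L_T\to L_t$.
So $\pi_i^T\to v_i(A_i,h_t)$ in $L^1$.
It follows that, almost surely,
\begin{align}
\textstyle\sum_i\E[v_i(A_i,h_t)\mid h_t]&=\E[\ell(y_t,X)\mid h_t],\label{eq:condbudget}\\
v_i(A_i,h_t)&=\E\bigl[\text{$i$'s payoff in round }t+1\;+\;v_i(A_i,h_{t+1})\bigm|A_i,h_t\bigr].\label{eq:recursion}
\end{align}
Also $\E[\ell(y_T,X)\mid h_t]\to0$ almost surely along a subsequence of times $T$.

The bits remain independent given $h_t$, and each move changes only the public belief about the mover's bit.
Let $m$ be the public probability that the next mover's bit is $1$, and let $o$ be the same probability for her opponent.
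The proofs of Lemma~\ref{lem:bluff} and Theorem~\ref{thm:negative} used only the budget and mixtures of the plans above.
So they apply at almost every history with $m,o\in(0,1)$, with the next mover in the role of Alice.

\emph{Step 2: tightness.}
Suppose $m\le o$, which is Case 1.
Since $\beta_0=\beta_1$, inequality \eqref{eq:case1} gives $s_1(1)=s_2(1)=0$.

Suppose $m>o$, which is Case 2.
Since $\alpha_0=\alpha_1$, equality holds throughout \eqref{eq:K} and in Jensen's inequality.
Here $\psi$ is strictly convex and strictly decreasing, so $f_0=f_1$: the move reveals nothing.
Equality in \eqref{eq:K} then shows that the new price is $o$, and that the opponent's type $1$ gets exactly his cash-out $(m-o)^2$.

In both cases, the opponent's type $1$ has value $(\max\{m-o,0\})^2$.

\emph{Step 3: the larger probability never changes.}
For $m>o$ we have just seen this.
Let $m\le o$, and let $m'$ be the public probability of the mover's bit after her move.
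The opponent's type $1$ has value $0$, so he gains nothing by cashing out.
Hence the new price is almost surely $m'$.

The mover's type $1$ has $s_1(1)=0$, so her value is $(y_t-o)^2$.
Her move earns $(y_t-o)^2-(m'-o)^2$.
After it, her value is $(\max\{o-m',0\})^2$.
For $m'<1$ this is Step 2 with the roles exchanged.
For $m'=1$ the opponent knows $X$, so his cash-out exhausts \eqref{eq:condbudget} and leaves her nothing.
Substituting into \eqref{eq:recursion} shows that $m'\le o$ almost surely when her type is $1$.

By induction, on the event $X=1$, both public probabilities stay positive and their maximum stays at its initial value $m^*<1$.
So $\E[X\mid h_t]\le m^*$ on that event, and
\[ L_t\ge\E\operatorname{Var}(X\mid h_t)=\E\bigl[X(1-\E[X\mid h_t])\bigr]\ge p_{11}(1-m^*)>0. \]
This contradicts $L_t\to0$.
\end{proof}

\paragraph{Discussion.}
A direct calculation shows that the two bits are complements exactly when
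\[ (\rho-1)(1-w_0w_1)<(1+w_0)(1+w_1), \]
and in particular whenever $\rho\le2$.
So complementarity alone does not destroy equilibrium.
For $1<\rho\le2$, the equilibrium of Proposition~\ref{prop:exists} reveals complementary signals over infinitely many rounds.
For $\rho<2$, the remaining odds of a bluff eventually shrink by a factor of about $2/\rho-1$ per round.
This factor tends to $1$ as $\rho$ falls to the threshold.

\section{Discussion, Conclusion, and Future Work}\label{sec:conclusion}

\subsection{Contributions and discussion}
The undiscounted market of \citet{ostrovsky2012information} need not have an equilibrium.
The failure occurs for every scoring rule in our class, persists under approximation, and can occur on an open set of priors.
On those priors, the statement that every equilibrium aggregates information is true only because there are no equilibria.
Discounting restores existence for conjunctions.
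But in an obstructed market, the price then becomes accurate only after a constant fraction of the subsidy has been discounted away.

Our positive results concern Bayes-Nash equilibrium and rely on the threat to stop trading.
We do not claim that these equilibria are perfect Bayesian.
The negative results have no such limitation.

\subsection{Future work: structure and design}
Theorem~\ref{thm:threshold} describes the boundary of existence for one security.
It is open to find the boundary for general securities and priors.

Our proofs also use the fact that every trader is a potential bluffer.
An additional uninformed trader could take the other side of bets that penalize all bluffers at once.
Can such a trader, or a market maker designed to act as one, restore existence and fast aggregation?

\appendix
\section{Other Related Work}\label{sec:related}

\paragraph{Markets with a deadline.}
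Market scoring rules are due to \citet{hanson2003combinatorial}.
For the logarithmic rule, \citet{chen2010gaming} found immediate revelation with conditionally independent signals, and \citet{gao2013jointly} found maximal delay with independent signals.
\citet{chen2016informational} explained both through substitutes and complements.
We take two ideas from them: that payoffs are marginal values of information, and that traders divide a fixed total once information is aggregated.
Lemma~\ref{lem:budget} is an infinite-horizon version of that accounting.
\citet{kong2018optimizing} and \citet{anunrojwong2019computing} study the computation of optimal revelation in three-round markets.

\paragraph{Markets without a deadline.}
The model, separability, and the aggregation argument behind Lemma~\ref{lem:next} are due to \citet{ostrovsky2012information}.
The closest earlier negative results are those of \citet{dimitrov2008non} and \citet{chen2010gaming}.
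For the logarithmic rule and independent signals, they use bluffing to rule out truthful equilibria and equilibria that finish revealing information in finitely many rounds.
They also bound the rate of convergence under discounting.
Those results leave open equilibria with gradual revelation, and Proposition~\ref{prop:exists} shows that such equilibria can exist for complements.
To our knowledge, no earlier result excludes all equilibria of the undiscounted game, or gives a lower bound of order $1/(1-\delta)$ on aggregation time in all equilibria.
Related waiting games occur in the linear equilibria of Gaussian models with noise traders \citep{foster1996strategic,back2000imperfect}.

\paragraph{Other game-theoretic settings.}
Zero-sum repeated games with private information on both sides can fail to have a value, because each player wants the other to reveal first \citep{aumann1995repeated}.
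Our examples share this intuition, although the market is not zero-sum unless information is aggregated.
Comparing information rents with available surplus follows \citet{myerson1983efficient}.
The fact that two bluffers cannot both be punished for the same price path resembles the budget-balance problem of \citet{holmstrom1982moral}.
The attrition profile is modeled on reputational wars of attrition \citep{kreps1982reputation}.

\end{document}
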